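\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PR}{\mathbb{P}^1\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Traces and canonical cores]{Traces and canonical cores of punctured-torus groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gu\'eritaud's theorem that the Epstein-Penner decomposition of the open convex core of a quasifuchsian punctured-torus group is the layered decomposition determined by its two pleating slopes, rational or not. The theorem is reduced to an inequality on the arguments of the traces of simple closed curves, which is proved by continuity over quasifuchsian space.
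\end{abstract}

\maketitle

\section{Introduction}

There are two natural ways to cut the convex core of a quasifuchsian punctured-torus group into ideal cells. One follows the line joining the two pleating slopes through the Farey diagram. The other takes a convex hull in Minkowski space. Gu\'eritaud \cite{G} proved that they give the same result. In this paper we give a shorter proof, based on the remark that the orientation of the cells and the convexity of their lifts are both governed by one inequality on traces.

\subsection{Objects of study}
Let $S=(\RR^2\smallsetminus\ZZ^2)/\ZZ^2$. Each rational $s\in\PR$ is the slope of a simple closed curve in $S$, and of a disjoint \emph{arc} from the puncture to itself. Two rationals are \emph{neighbors}, and span a \emph{Farey edge}, when their curves meet once. The three arcs of a Farey triangle form an ideal triangulation of $S$. Compactly supported measured laminations are parametrized by $\RR^2/\pm1$: a curve of weight $\theta$ corresponds to $\theta$ times its primitive vector, and the intersection number $\iota$ is the absolute value of the determinant.

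Let $\Gamma\simeq\pi_1(S)$ be a marked quasifuchsian, non-Fuchsian group. Let $\overline V$ be the convex core of $\HH^3/\Gamma$ and $V$ its interior. The two boundary components $\partial^\pm$ of $\overline V$ are pleated along measured laminations $\lambda^\pm$, whose slopes $s^\pm\in\PR$ are distinct. Let $\Lambda$ be the line from $s^-$ to $s^+$ across the Farey diagram. We define a family $\cD$ of cells as follows.
\begin{itemize}
\item Let $e$ be a Farey edge. Its two arcs cut $S$ into a quadrilateral. The vertices of a lift of this quadrilateral are four parabolic fixed points of $\Gamma$, and we denote their convex hull by $\Delta_e$. It belongs to $\cD$ when $\Lambda$ crosses $e$.
\item Suppose that $s^\pm$ is rational. The arc of slope $s^\pm$ cuts $S$ into an annulus, which lifts to a polygon with infinitely many parabolic vertices and with cyclic stabilizer. The closed convex hull of these vertices, modulo the stabilizer, is a cell $T^\pm$ of $\cD$.
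\end{itemize}
All these cells map to $\overline V$, but a priori they could be flat, overlap, or fail to cover $V$.

\subsection{Geometric canonicity}
Let $\mathcal O\subset\RR^{3+1}$ be the $\Gamma$-orbit of a lightlike vector pointing to a parabolic fixed point, and let $C$ be its closed convex hull. Projecting the faces of $C$ radially to $\HH^3$, dividing by $\Gamma$ and restricting to $V$ gives the geometrically canonical decomposition $\cD^G$ of $V$ (see \cite{EP,AS}).

\begin{theorem}[Gu\'eritaud]\label{main}
For every quasifuchsian, non-Fuchsian punctured-torus group, the cells of $\cD$ have positive volume and form an ideal decomposition of $V$, and $\cD=\cD^G$.

Cells which are consecutive along $\Lambda$ meet in a punctured torus pleated along the arcs of the Farey triangle between them. When $s^\pm$ is rational, $T^\pm$ is a solid torus lying between $\partial^\pm$ and such a pleated torus, and these two surfaces share only the arc of slope $s^\pm$. When $s^+$ and $s^-$ are neighbors, the only cells are $T^+$ and $T^-$, and their common torus is pleated along the arcs of slopes $s^\pm$ alone.
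\end{theorem}

\subsection{Context}
Theorem \ref{main} was conjectured by Akiyoshi, Sakuma, Wada and Yamashita \cite{ASWY1}, as the EPH Conjecture. The only earlier proof we know is that of \cite{G}. It starts from $\lambda^\pm$, maximizes a volume functional in infinitely many dihedral angles, and uses \cite{GF} to exclude flat tetrahedra. It then estimates the tails of the maximizer and proves that the pleated surfaces converge, intrinsically and extrinsically, to the boundary of a convex core. Finally it identifies the resulting group with $\Gamma$ by the uniqueness theorem of Series \cite{Se}, which it also re-proves.

We start from $\Gamma$ instead, and need none of these steps. The price is that we do not recover the other results of \cite{G}: existence and uniqueness of a group with prescribed pleatings (see also \cite{BO,Se}), the variational description of the angles (recently applied in \cite{MM}), and the construction of non-quasifuchsian examples.

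Several ideas below are borrowed. Arguing by continuity over quasifuchsian space is J{\o}rgensen's method for Ford domains \cite{Jo,ASWY2}. There only finitely many cells occur, and the main new point here is a uniform control of the infinitely many others (Lemma \ref{bend}). That lemma is a finite analogue of the cosine formula for the derivative of length \cite{Ke}. Traces are organized as in Bowditch \cite{Bow}, and layered triangulations go back to \cite{FH}. From \cite{G} we take the subdivision of $T^\pm$ into infinitely many tetrahedra, and the passage from local to global convexity in Minkowski space. Formulas (\ref{angles}) and (\ref{tilt}) are trace versions of formulas in \cite{G}, and Proposition \ref{key} amounts to inequalities which are obtained there for the volume maximizer. No result of \cite{G} or \cite{GF} is assumed.

\section{Strategy}

\subsection{Setup}
We use the following classical facts. Those on convex cores of punctured-torus groups are collected in \cite{KS2} and \cite[Section 2]{Se}.

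\medskip\noindent
{\bf (F1)} The space $\mathcal{QF}$ of marked quasifuchsian groups is the product of two copies of the Teichm\"uller space of $S$, a disk, and the Fuchsian groups form the diagonal \cite{Be}. So the set $\cQ$ of non-Fuchsian groups is connected. Moreover, $\mathcal{QF}$ is open among conjugacy classes of representations with parabolic commutator \cite{Ma}.

\medskip\noindent
{\bf (F2)} The intrinsic metric $X^\pm$ of $\partial^\pm$ is complete, hyperbolic and of finite area \cite{EM}. The pleated map $\HH^2\to\HH^3$ which covers $\partial^\pm$ extends to the equivariant homeomorphism from the circle onto the limit set. On $\cQ$, the laminations $\lambda^\pm$ are nonzero, their slopes are distinct, and a closed leaf has weight less than $\pi$. Both $X^\pm$ and $\lambda^\pm$ depend continuously on $\Gamma\in\mathcal{QF}$ \cite{KS1}.

\medskip\noindent
{\bf (F3)} The group $\Gamma$ is obtained by bending $X^\pm$ along $\lambda^\pm$, and the bent representation depends continuously on the metric and the lamination (\cite[Chapter 3]{EM}; see also \cite{Bon}). Explicitly, let $L$ be the length in $X^\pm$ of the closed geodesic of slope $s$, and let $\beta=\iota(s,\lambda^\pm)$. Cut this geodesic into short pieces, and concentrate the transverse measure of each piece on a single leaf. As the mesh goes to $0$, we obtain the trace of the curve in $\Gamma$:
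\begin{equation}\label{product}
x_s=\lim\ \tr\big(D_0\,R(\phi_1,b_1)\,D_1\cdots R(\phi_k,b_k)\,D_k\big).
\end{equation}
Here $D_j=\mathrm{diag}(e^{L_j/2},e^{-L_j/2})$ with $L_j\geq0$ and $\sum L_j=L$. The weights $b_j\geq0$ add up to $\beta$, the number $\phi_j\in(0,\pi)$ is the counterclockwise angle from the geodesic to the $j$-th leaf, and $R$ is the unitary matrix
$$R(\phi,b)=\cos\frac b2\;\mathrm{Id}+\sigma\sqrt{-1}\,\sin\frac b2
\begin{pmatrix}\cos\phi&\sin\phi\\ \sin\phi&-\cos\phi\end{pmatrix}.$$
The sign $\sigma$ is $+1$ for one boundary component and $-1$ for the other.

Formula (\ref{product}) refers to a lift of $\Gamma$ to $SL_2(\CC)$, obtained by bending the Fuchsian lift in which simple nonperipheral curves have positive trace. The lifts given by $\partial^+$ and $\partial^-$ are continuous on $\mathcal{QF}$ and agree on Fuchsian groups, so they agree everywhere. Thus $x_s$ is a well-defined continuous function on $\mathcal{QF}$.

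\medskip\noindent
{\bf (F4)} One has $x_s\notin[-2,2]$, and the commutator of any basis of $\Gamma$ has trace $-2$. If $(l,r)$ is a Farey edge and $t,t'$ are the two common neighbors of $l$ and $r$, then
\begin{equation}\label{markoff}
x_t+x_{t'}=x_lx_r,\qquad x_tx_{t'}=x_l^2+x_r^2
\end{equation}
(see \cite{Bow}). The three traces of a Farey triangle determine $\Gamma$ up to conjugacy, and they are all real only if $\Gamma$ is Fuchsian.

\medskip
We also recall that if rationals $s_n$ converge to the slope of a measured lamination, then each of its leaves in $\HH^2$ is a limit of lifts of the closed geodesics of slopes $s_n$.

\subsection{The trace inequality}
An orientation of $\PR$ will be fixed in Lemma \ref{bend}. Let $\cL$ be the open interval running from $s^-$ to $s^+$, and $\cR$ the open interval running from $s^+$ to $s^-$. A \emph{rung} of $\Gamma$ is a Farey edge $(l,r)$ with $l\in\cL$ and $r\in\cR$, that is, an edge crossed by $\Lambda$. Write
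$$\alpha_s:=\arg x_s\in(-\pi,\pi].$$

\begin{proposition}\label{key}
For every $\Gamma\in\cQ$ and every rung $(l,r)$ of $\Gamma$,
\begin{equation}\label{good}
\alpha_r<0<\alpha_l<\alpha_r+\frac\pi2 .
\end{equation}
\end{proposition}

Until this is proved, we call $\Gamma\in\cQ$ \emph{good} if (\ref{good}) holds on all its rungs.

\subsection{Plan of the paper}
In Section \ref{secbend} we estimate $\alpha_s$ for $s$ close to $s^\pm$. In Section \ref{seccont} we prove Proposition \ref{key}. Section \ref{secangles} shows that the tetrahedra fit together locally, and Section \ref{secfill} that they tile $V$. In Section \ref{seceph} we lift them to Minkowski space and finish the proof of Theorem \ref{main}.

\section{Traces near the pleating slopes}\label{secbend}

\subsection{Crossing angles}
A \emph{Farey interval} is a closed interval $I\subset\PR$ whose endpoints $s,t$ are neighbors. Orient the curves with slopes in $I$ so that their homology classes lie in one convex sector of $\RR^2$. The \emph{length} of $I$ is the angle of this sector. Given a hyperbolic metric $X$ on $S$, let $\psi(I)\in(0,\pi)$ be the angle between the oriented closed geodesics $s$ and $t$.

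\begin{lemma}\label{angle}
{\rm(i)} Let $\lambda$ be a measured lamination with slope in $I$. Wherever a leaf of $\lambda$ crosses $s$, orient it to cross in the same direction as $t$. Then it makes an angle at most $\psi(I)$ with $s$.

{\rm(ii)} As the length of $I$ goes to $0$, so does $\psi(I)$, uniformly for $X$ in a compact subset of Teichm\"uller space.
\end{lemma}

\begin{proof}
(i) By approximation, we may assume that $\lambda$ is a closed geodesic. Let $o\in\HH^2$ be a lift of $s\cap t$, and let $A,B$ be the generators translating along the lifts of $s,t$ through $o$. After an isometry, the axis of $A$ runs from $0$ to $\infty$, and that of $B$ from $b^-<0$ to $b^+>0$. Both $A$ and $B$ map $[b^+,\infty]$ into itself, and their inverses map $[b^-,0]$ into itself. So the axis of a positive word in $A,B$ runs from some $u\in[b^-,0]$ to some $v\in[b^+,\infty]$. If it crosses the axis of $A$, the angle $\phi$ satisfies
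$$\tan^2\frac\phi2=\frac{|u|}{v}\leq\frac{|b^-|}{b^+}=\tan^2\frac{\psi(I)}2 .$$

Now consider a lift of $\lambda$ crossing the axis of $A$. Since the slope of $\lambda$ is in $I$, this lift is the axis of a conjugate $g$ of a positive word. The preimage of $s\cup t$ is a Cayley tree for $\langle A,B\rangle$. The axis of $g$ in this tree must meet the axis of $A$, so it contains a vertex $A^no$. Then $A^{-n}gA^n$ is cyclically reduced, hence positive, and the estimate applies to it.

(ii) By (i), splitting a Farey interval at its mediant does not increase $\psi$. Every short Farey interval arises by repeated splitting from one of the two intervals bounded by $0$ and $\infty$, so $\psi(I)$ stays away from $\pi$. Since $\tr[A,B]=-2$, the lengths $L_s,L_t$ of the two geodesics satisfy
$$\sinh\frac{L_s}2\,\sinh\frac{L_t}2\,\sin\psi(I)=1 .$$
Both lengths are bounded below, and the larger one goes to infinity as $I$ shrinks.
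\end{proof}

\subsection{Effect of the bending}
A curve which is nearly parallel to the pleating lamination is twisted by roughly the total bending it crosses.

\begin{lemma}\label{bend}
For one of the two orientations of $\PR$, the following holds. Let $\varepsilon>0$, and let $\Gamma$ range over a compact subset of $\cQ$. If $I$ is a short enough Farey interval containing $s^+$, and $s$ is an endpoint of $I$ such that $\beta=\iota(s,\lambda^+)$ lies in $(0,\pi)$, then
$$0<\pm\alpha_s<\frac\beta2+\varepsilon,$$
with the sign $+$ if $s$ is the initial endpoint and $-$ if $s$ is the terminal one. The same holds for $s^-$ and $\lambda^-$, with the signs exchanged.
\end{lemma}

\begin{proof}
Let $\psi=\psi(I)$, measured in $X^+$. The oriented geodesics at the two ends of $I$ cross each other in opposite directions. By Lemma \ref{angle}(i), the angles $\phi_j$ in (\ref{product}) are therefore all within $\psi$ of $0$ for one endpoint of $I$, and all within $\psi$ of $\pi$ for the other. Which case occurs depends only on whether the endpoint is initial or terminal.

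Replace each $\phi_j$ by $0$ in the first case, and by $\pi$ in the second. All factors become diagonal, and the trace becomes
$$c=2\cosh\frac{L\pm\sqrt{-1}\,\beta}2,$$
with opposite signs in the two cases. We orient $\PR$ so that $+$ corresponds to initial endpoints. The $j$-th unitary factor has changed by at most $b_j\psi/2$ in operator norm, and $\prod\|D_j\|=e^{L/2}$. Making the replacements one at a time, we obtain
$$|x_s-c|\leq e^{L/2}\beta\psi .$$
Now $|c|\geq2\sinh(L/2)$ and $L$ is bounded below, so $\alpha_s=\arg c+O(\beta\psi)$, uniformly. On the other hand,
$$\frac\beta2\tanh\frac L2\ \leq\ \pm\arg c=\arctan\Big(\tanh\frac L2\,\tan\frac\beta2\Big)\ \leq\ \frac\beta2 .$$
We conclude by Lemma \ref{angle}(ii). For $\partial^-$, only the sign $\sigma$ changes.
\end{proof}

\subsection{Rational pleating slopes}
The neighbors of a rational $s$ form a sequence $(t_j)_{j\in\ZZ}$ which is monotone in $\PR\smallsetminus\{s\}$ and tends to $s$ at both ends. If $x_s$ is real, then by (\ref{markoff}) the numbers $u_j=\im x_{t_j}$ satisfy
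\begin{equation}\label{recurrence}
u_{j-1}+u_{j+1}=x_su_j .
\end{equation}

\begin{lemma}\label{fan}
Suppose that $s\in\{s^+,s^-\}$ is rational. Then $x_s>2$. If moreover $\Gamma$ is good, then $0<\alpha_t<\pi/2$ for each neighbor $t\in\cL$ of $s$, and $-\pi/2<\alpha_t<0$ for each neighbor $t\in\cR$ of $s$.
\end{lemma}

\begin{proof}
Let $\theta\in(0,\pi)$ be the weight of the closed leaf. The product (\ref{product}) for $s$ has no unitary factor, so $x_s>2$. For a neighbor $t$ it has exactly one, so $\re x_t=2\cos(\theta/2)\cosh(L/2)>0$.

Number the neighbors so that $t_j\in\cL$ exactly when $j\geq1$. Lemma \ref{bend}, applied to the short intervals between $t_j$ and $s$, shows that $u_j>0$ near $+\infty$ and $u_j<0$ near $-\infty$. By (\ref{recurrence}) we have $u_j=a\mu^j-b\mu^{-j}$ for some $\mu>1$, and these signs force $a,b>0$. So $(u_j)$ is strictly increasing. Either $t_0$ is the other pleating slope, and $u_0=0$; or $(t_1,t_0)$ is a rung, and $u_0<0<u_1$. In both cases the signs are as claimed.
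\end{proof}

\section{The continuity argument}\label{seccont}

Since $\cQ$ is connected, Proposition \ref{key} follows once we show that the set of good groups is nonempty, closed and open.

\subsection{A good group}
The square Fuchsian torus has $x_0=x_\infty=2\sqrt2$ and $x_{\pm1}=4$. Decrease $x_0=x_\infty$ slightly. By (\ref{markoff}), the traces $x_1$ and $x_{-1}$ become nonreal and conjugate, and by (F1) we obtain a group $\Gamma\in\cQ$. Let $(A,B)$ be a basis with slopes $0,\infty$. The pairs $(A,B^{-1})$ and $(\overline A,\overline B)$ have the same trace triple, so an orientation-reversing isometry of $\HH^3$ conjugates $(A,B)$ to $(A,B^{-1})$.

This isometry reverses the orientations of both the sphere and the limit circle, so it preserves each of $\partial^+$ and $\partial^-$. Hence $s^+$ and $s^-$ are fixed by $s\mapsto-s$, that is, $\{s^+,s^-\}=\{0,\infty\}$. Farey edges do not cross, so $\Gamma$ has no rungs and is good.

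\subsection{Closedness}
Let $\Gamma\in\cQ$ be a limit of good groups. By (F2), each rung $(l,r)$ of $\Gamma$ is a rung of all nearby groups, so
\begin{equation}\label{weak}
\alpha_r\leq0\leq\alpha_l\leq\alpha_r+\frac\pi2 .
\end{equation}
We show that equality is impossible.

Suppose $\alpha_r=0$, so that $x_r>2$. The neighbors of $r$ which lie in $\cL$ form a finite nonempty block $t_1,\dots,t_n$, and $u_1,\dots,u_n\geq0$ by (\ref{weak}). Each of $t_0,t_{n+1}$ is either a pleating slope or the $\cR$-end of a rung, so $u_0,u_{n+1}\leq0$. Summing (\ref{recurrence}) gives
$$0\leq(x_r-2)(u_1+\dots+u_n)=u_0+u_{n+1}-u_1-u_n\leq0 .$$
Hence $u_0=u_1=0$. The triangle $(r,t_0,t_1)$ then has real traces and $\Gamma$ is Fuchsian, a contradiction. So $\alpha_r<0$, and symmetrically $\alpha_l>0$.

Suppose now $\alpha_l=\alpha_r+\pi/2$, and let $t,t'$ be the common neighbors of $l$ and $r$. If $t\in\cL$, then $(t,r)$ is a rung and $0\leq\alpha_t\leq\alpha_l$ by (\ref{weak}). If $t\in\cR$, then likewise $\alpha_r\leq\alpha_t\leq0$. If $t=s^\pm$, then $\alpha_t=0$. Thus $\alpha_t$ and $\alpha_{t'}$ both lie in $[\alpha_r,\alpha_l]$. The numbers $x_l^2$ and $x_r^2$ point in opposite directions, so the relation $x_tx_{t'}=x_l^2+x_r^2$ forces $\alpha_t+\alpha_{t'}\in\{2\alpha_l,2\alpha_r\}$. Therefore $\alpha_t=\alpha_{t'}\in\{\alpha_l,\alpha_r\}$. The relation $x_t+x_{t'}=x_lx_r$ now gives $\alpha_l+\alpha_r\in\{\alpha_l,\alpha_r\}$, which we have just excluded. So $\Gamma$ is good.

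\subsection{Openness}
Let $\Gamma$ be good, and suppose that $\Gamma_n\to\Gamma$, where $\Gamma_n$ has a rung $(l_n,r_n)$ violating (\ref{good}). Denote the pleating data of $\Gamma_n$ by $\lambda_n^\pm$ and $s_n^\pm$. After passing to a subsequence, the edges $(l_n,r_n)$ are either all distinct or all equal.

\smallskip
\emph{Distinct edges.} The shorter interval $I_n$ bounded by $l_n,r_n$ has length tending to $0$. It contains one pleating slope of $\Gamma_n$; we may assume that this is always $s_n^+$, the other case being symmetric. Then $l_n$ is the initial endpoint of $I_n$. Let $\vec l_n,\vec r_n$ be primitive vectors spanning the sector over $I_n$, and set $a_n=\iota(l_n,\lambda_n^+)$ and $b_n=\iota(r_n,\lambda_n^+)$. These numbers are positive, and $\lambda_n^+=\pm(b_n\vec l_n+a_n\vec r_n)$. The angle of the sector goes to $0$, so in the Euclidean norm
$$b_n|\vec l_n|+a_n|\vec r_n|\longrightarrow|\lambda^+| .$$
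If $s^+$ is irrational, both vectors become long and $a_n+b_n\to0$. Otherwise $\lambda^+=\pm\theta\vec s$, with $\vec s$ primitive and $\theta<\pi$. Since $l_n,r_n\to s^+$, both vectors are eventually at least as long as $\vec s$, whence $\limsup(a_n+b_n)\leq\theta$. In either case $\limsup(a_n+b_n)<\pi$. Lemma \ref{bend}, with $\varepsilon$ small, now gives (\ref{good}) for large $n$, a contradiction.

\smallskip
\emph{A constant edge $(l,r)$.} If $(l,r)$ is a rung of $\Gamma$, then (\ref{good}) holds for large $n$ by continuity. Otherwise $l\in\overline\cL$, $r\in\overline\cR$, and at least one of them is a pleating slope of $\Gamma$. By Lemma \ref{fan}, the group $\Gamma$ satisfies $\alpha_r\leq0\leq\alpha_l<\alpha_r+\pi/2$, and an argument vanishes only at a pleating slope. The strict inequalities persist for large $n$. It remains to find the sign of $\alpha_s(\Gamma_n)$ when $s\in\{l,r\}$ is a pleating slope of $\Gamma$.

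Say $s=r=s^+$; the other three cases are symmetric. Since $(l,r)$ is a rung of $\Gamma_n$, the slopes $s_n^+$ lie in the open interval from $l$ to $r$, and they tend to $r$. So they eventually enter any given Farey interval with terminal endpoint $r$. Moreover $0<\iota(r,\lambda_n^+)\to0$. Lemma \ref{bend} gives $\alpha_r(\Gamma_n)<0$. Thus (\ref{good}) holds for large $n$, again a contradiction. Proposition \ref{key} is proved. \qed

\section{Dihedral angles}\label{secangles}

\subsection{The layered complex}
From now on $\Gamma\in\cQ$ is fixed. Consider all Farey edges $(l,r)$ with $l\in\cL$ and $r\notin\cL$. These are the rungs, continued at each rational pleating slope by the \emph{fan} of edges joining that slope to its neighbors in $\cL$. They form a sequence $(e_i)_{i\in\ZZ}$ whose endpoints tend to $s^\pm$ as $i\to\pm\infty$. Two consecutive edges belong to one Farey triangle, and we call their common vertex the \emph{pivot}. By Proposition \ref{key} and Lemma \ref{fan}, every $e_i=(l,r)$ satisfies
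\begin{equation}\label{extended}
\alpha_r\leq0<\alpha_l<\alpha_r+\frac\pi2,\qquad\text{with }\alpha_r=0\iff r\in\{s^+,s^-\}.
\end{equation}

Write $\Delta_i=\Delta_{e_i}$. Each diagonal of its quadrilateral splits it into two triangles, and these are the four faces of $\Delta_i$. The Farey triangle between $e_{i-1}$ and $e_i$ defines a triangulated punctured torus $S_i$, whose two triangles are faces of both $\Delta_{i-1}$ and $\Delta_i$. Glue abstract copies of the $\Delta_i$ along these faces. We get a layered complex $N$, with one edge for each endpoint of the $e_i$, and a map $f:N\to\overline V$.

The only edges of infinite valence are those of slope $s^\pm$, if present. Their images lie in $\partial^\pm$, because the arc of slope $s^\pm$ misses $\lambda^\pm$. Deleting them leaves a connected $3$-manifold $N^\circ$.

\subsection{Coordinates}
Let $(A,B)$ be any basis of $\Gamma\subset SL_2(\CC)$, and let $x,y,z,w$ be the traces of $A,B,AB,A^{-1}B$. Let $p$ be the fixed point of $A^{-1}B^{-1}AB$. The Farey edge of this basis has a quadrilateral with vertices $p,Ap,ABp,Bp$, in cyclic order. The arcs $(p,Ap)$, $(p,Bp)$, $(p,ABp)$, $(Ap,Bp)$ have the slopes of $A,B,AB,A^{-1}B$ respectively.

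Represent $p$ by a vector $\xi\in\CC^2$. The commutator has trace $-2$, so $AB\xi=-BA\xi$. The Cayley-Hamilton identity, in the polarized form $AB+BA=yA+xB-w\,\mathrm{Id}$, then gives $w\xi=yA\xi+xB\xi$. Applying $A$ gives $xAB\xi=y\xi-zA\xi$. Take $(A\xi,B\xi)$ as a basis of $\CC^2$. Using $zw=x^2+y^2$, we find
\begin{equation}\label{coordinates}
A\xi=(1,0),\quad B\xi=(0,1),\quad \xi=\frac1w\,(y,x),\quad AB\xi=\frac1w\,(-x,y).
\end{equation}
After a rescaling of $\CC$, the points $p,Ap,ABp,Bp$ are therefore $y^2,\infty,-x^2,0$.

\begin{lemma}\label{local}
The $\Delta_i$ have positive volume, and $f$ is a local isometry on $N^\circ$.
\end{lemma}

\begin{proof}
For $e_i=(l,r)$, choose $A,B$ with slopes $l,r$, so that the slope of $AB$ is an endpoint of $e_{i+1}$. These bases all have the same orientation in homology, so the orderings $(p,Ap,ABp,Bp)$ orient the tetrahedra of $N$ coherently. By (\ref{extended}), the number $x^2/y^2$ lies in the open upper half-plane for every $i$. So no $\Delta_i$ is flat, and $f$ has the same orientation on all of them. Hence $f$ is a local isometry away from the edges.

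The dihedral angles of $\Delta_i$ are the angles of the Euclidean triangle $(y^2,-x^2,0)$. Its sides are $x_l^2$, $x_r^2$ and $x_l^2+x_r^2=x_tx_{t'}$, where $t,t'$ are the slopes of the diagonals. All the arguments $\alpha$ involved lie in $(-\pi/2,\pi/2)$, so no multiple of $2\pi$ intervenes, and the angles are
\begin{equation}\label{angles}
\pi-2(\alpha_l-\alpha_r),\qquad \alpha_t+\alpha_{t'}-2\alpha_r,\qquad 2\alpha_l-\alpha_t-\alpha_{t'}
\end{equation}
at the diagonals, the sides of slope $l$, and the sides of slope $r$ respectively.

Consider an edge of $N^\circ$ of slope $r\in\cR$, and let $t_1,\dots,t_n$ be the neighbors of $r$ in $\cL$. This edge is a diagonal of the tetrahedra of $(t_1,t_0)$ and $(t_n,t_{n+1})$. It also appears twice as a side in the tetrahedron of each $(t_j,r)$, for $1\leq j\leq n$. The total angle around it is
$$\pi-2(\alpha_{t_1}-\alpha_{t_0})+\pi-2(\alpha_{t_n}-\alpha_{t_{n+1}})
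+2\sum_{j=1}^n(2\alpha_{t_j}-\alpha_{t_{j-1}}-\alpha_{t_{j+1}})=2\pi .$$
For a slope in $\cL$ the computation is the same, with $-\alpha$ in place of $\alpha$.
\end{proof}

\section{Filling the core}\label{secfill}

\begin{proposition}\label{fill}
The map $f$ is a homeomorphism from $N^\circ$ onto $V$.
\end{proposition}

\begin{proof}
By Lemma \ref{local}, the set $f(N^\circ)$ is open, so it lies in $V$. We claim that $f:N^\circ\to V$ is proper. Each tetrahedron maps properly to $\overline V$, since its vertices are at the cusp, and the deleted edges map to the boundary. So it suffices to show that a compact subset of $V$ meets only finitely many of the $f(\Delta_i)$.

Suppose not. Let $K\subset\HH^3$ be the convex hull of the limit set. Then there are lifts of tetrahedra $\Delta_{i_n}$, with say $i_n\to+\infty$, containing points which converge to an interior point $q$ of $K$. Let $F:\HH^2\to\partial K$ be the pleated map covering $\partial^+$, extended to the circle at infinity. Draw the quadrilaterals of these lifts in $\HH^2$. After extraction, their vertex sets converge to a finite set $P\subset\partial\HH^2$, and $q$ lies in the convex hull of $F(P)$.

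A geodesic joining two points of $P$ is a limit of lifts of arcs whose slopes tend to $s^+$. Each of these arcs is disjoint from the closed geodesic of the same slope, and lifts of those closed geodesics approach every leaf of $\lambda^+$. Hence no geodesic joining two points of $P$ crosses a leaf. The convex hull of $P$ is therefore contained in a leaf or in the closure of a complementary region. There $F$ is totally geodesic, so $q\in\partial K$. This contradiction proves the claim.

Being a proper local homeomorphism, $f:N^\circ\to V$ is a covering. Every element of $\Gamma$ is represented by a loop in $S_0$. Such a loop can be pushed off the deleted edges, because the link of each edge of $N$ is connected. So $f$ is surjective on fundamental groups, and the covering has one sheet.
\end{proof}

\section{Application: the EPH theorem}\label{seceph}

Identify $\RR^{3+1}$ with the space of Hermitian $2\times2$ matrices, and $\HH^3$ with the set of positive definite rays. Then $\mathcal O=\{\eta\eta^*\mid\eta\in\Gamma\xi\}$, with one point above each parabolic fixed point. A linear form on $\RR^{3+1}$, evaluated at $\eta\eta^*$, is a Hermitian form in $\eta$, and we use the same letter for both. For each lifted tetrahedron $\Delta$, let $H_\Delta$ be the linear form equal to $1$ at the four points of $\mathcal O$ above its vertices.

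\begin{lemma}\label{convex}
Let $\Delta,\Delta'$ be lifts of $\Delta_{i-1},\Delta_i$ with a common face. At the point of $\mathcal O$ above the remaining vertex of $\Delta'$, one has $H_\Delta\geq1$. Equality holds exactly when the pivot of $e_{i-1},e_i$ is $s^+$ or $s^-$.
\end{lemma}

\begin{proof}
Choose a basis $(A,B)$ such that $B$ has the slope of the pivot, and $A$, $A^{-1}B$ have the slopes of the other ends of $e_{i-1}$, $e_i$. Replacing $(A,B)$ by $(A^{-1},B^{-1})$ exchanges the two triangles of $S_i$. So we may assume that the common face is $(p,Ap,Bp)$. The remaining vertices of $\Delta$ and $\Delta'$ are then $ABp$ and $B^{-1}Ap$.

Work in the coordinates (\ref{coordinates}), and write $\xi=(u,v)=(y/w,x/w)$. The form $H=H_\Delta$ is
$$H(\eta_1,\eta_2)=|\eta_1|^2+|\eta_2|^2+\kappa\im(\eta_1\overline{\eta_2}),
\qquad \kappa=\frac{1-|u|^2-|v|^2}{\im(u\overline v)},$$
since this takes the value $1$ at all four vectors of (\ref{coordinates}). Let $h$ be the product of $\xi$ and $A\xi$ for the associated sesquilinear form. The vector $\zeta=B^{-1}A\xi=yA\xi+AB\xi$ satisfies $x\zeta=wA\xi+y\xi$ by (\ref{markoff}), while $xB\xi=w\xi-yA\xi$. Evaluating $H$ on these two relations and subtracting, we get
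$$|x|^2\,(H(\zeta)-1)=4\re(y\overline w)\,\re h .$$
Next, $2\re h=H(\xi+A\xi)-2=2\re u-\kappa\im v$. By (\ref{markoff}) again, $u^2+v^2+1=yv$, so
\begin{align*}
2\re h\,\im(u\overline v)&=2\re u\,\im(u\overline v)-(1-|u|^2-|v|^2)\im v\\
&=\im\big((u^2+v^2+1)\overline v\big)=|v|^2\im y .
\end{align*}
Altogether,
\begin{equation}\label{tilt}
H(\zeta)-1=2\re(y\overline w)\,\frac{\im y}{\im(y\overline x)} .
\end{equation}
Now apply (\ref{extended}) to $e_{i-1}$ and $e_i$. The factor $\re(y\overline w)$ is positive. If the pivot is in $\cL$, then $\im y$ and $\im(y\overline x)$ are both positive. Otherwise $\im(y\overline x)<0$ and $\im y\leq0$, with equality exactly when the pivot is $s^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $W\subset\RR^{3+1}$ be the open convex cone over the interior of $K$. By Proposition \ref{fill}, the cones over the lifted tetrahedra form a locally finite decomposition of $W$. Define a continuous function $\Phi:W\to\RR$ by setting $\Phi=H_\Delta$ over $\Delta$. By Lemma \ref{convex}, we have $\Phi=\min(H_\Delta,H_{\Delta'})$ near the interior of a common face of $\Delta$ and $\Delta'$. So $\Phi$ is concave on every segment which avoids the cones over the edges. Such segments are dense, so $\Phi$ is concave on $W$, and $\Phi=\min_\Delta H_\Delta$.

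Each point of $\mathcal O$ is a limit of points where $\Phi=1$. Hence every $H_\Delta$ is at least $1$ on $\mathcal O$, and thus on $C$. Conversely, $\{\Phi=1\}$ is covered by simplices with vertices in $\mathcal O$, so it lies in $C$. Furthermore $C$ is stable under dilations of ratio at least $1$. Indeed, if $g\in\Gamma$ is a parabolic fixing $m\in\mathcal O$, and $m'\in\mathcal O\smallsetminus\{m\}$, then $n^{-2}g^nm'$ tends to a positive multiple of $m$, so that $[1,\infty)\,m\subset C$. We conclude that
$$C\cap W=\{\Phi\geq1\}.$$
The $3$-cells of $\cD^G$ thus lift to the maximal domains of linearity of $\Phi$, and its other cells are their intersections. These domains are convex. They are obtained by merging tetrahedra across the faces where Lemma \ref{convex} gives equality, that is, where $e_{i-1}$ and $e_i$ belong to the same fan. In particular, the tetrahedron of each rung is a cell of $\cD^G$. If $s^+$ and $s^-$ are irrational, the proof is complete.

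Suppose that $s^+$ is rational (the case of $s^-$ is the same). The quadrilateral of each lifted fan tetrahedron lies, with its four triangles, in a unique lift $\Pi$ of the annulus complementary to the arc of slope $s^+$. So tetrahedra belonging to different lifts are not merged. The vertices of $\Pi$ form two orbits $(p_m)$ and $(q_n)$ of its cyclic stabilizer. With a suitable numbering, the fan tetrahedra of $\Pi$ are
$$(p_m,p_{m+1},q_n,q_{n+1}),\qquad n\geq m .$$
The one indexed by $(m,n)$ shares a face with those indexed by $(m,n+1)$ and $(m-1,n)$, so they all merge into one domain. This domain is convex, so its closure is the closed convex hull of the vertices of $\Pi$. The corresponding cell of $\cD^G$ is therefore $T^+$, and $\cD=\cD^G$.

It remains to describe $T^+$. The planes orthogonal to the axis of the stabilizer cut its interior into convex disks, so it is a solid torus. It contains $\partial^+$, which is the image of the two flat halves of $\Pi$. By Proposition \ref{fill}, it meets the preceding cell along the surface $S_i$ at which the fan begins, and this surface touches $\partial^+$ only along the deleted edge of slope $s^+$. Finally, if $s^+$ and $s^-$ are neighbors, there are no rungs and the two fans are consecutive. Since $x_{s^+}$ and $x_{s^-}$ are real, the quadrilateral of the Farey edge $(s^+,s^-)$ is flat by (\ref{coordinates}). So the surface between $T^-$ and $T^+$ is pleated along these two arcs only.
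\end{proof}

\end{document}
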